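\documentclass[12pt, reqno]{amsart}

\usepackage[a4paper, centering, total={170mm,240mm}]{geometry}
\usepackage{amssymb,latexsym}
\usepackage{palatino}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=purple, urlcolor=blue]{hyperref}

\def\R{{\mathbb R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Lip{\operatorname{Lip}}
\def\dist{\operatorname{dist}}
\def\bary{\operatorname{bar}}
\def\id{\mathrm{id}}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{cor}[prop]{\bf Corollary}
\newtheorem{lem}[prop]{\bf Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Coarse embeddings and uniformly Lipschitz actions]{{\bf\Large Coarse embeddings, equivariant extensions, and uniformly Lipschitz actions on $\ell^2$ and $\ell^1$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a countable group embeds coarsely into a Hilbert space if and only if it acts properly on $\ell^2$ by uniformly Lipschitz homeomorphisms, and if and only if it does so on $\ell^1$. This applies to higher rank lattices, for which no such action on $\ell^2$ can be affine. The main step is an equivariant Kirszbraun theorem: every uniformly Lipschitz action of a countable group on a subset of a Hilbert space extends to a uniformly Lipschitz action on a larger Hilbert space.
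\end{abstract}

\begingroup
\def\uppercasenonmath#1{}
\let\MakeUppercase\relax
\maketitle
\endgroup

\section{{\bf Introduction}}

A group action on a metric space is uniformly Lipschitz if all the elements of the group act with a common Lipschitz constant. When such an action is proper, its orbit maps are coarse embeddings. A basic problem is to decide, for the classical Banach spaces, whether coarse embeddability is the only obstruction to the existence of a proper uniformly Lipschitz action.

So far, this problem has been studied for affine actions. Proper uniformly Lipschitz affine actions on $\ell^1$ were constructed by Dru\c{t}u and Mackay \cite{DruMac} for mapping class groups and residually finite hyperbolic groups, by Gartland \cite{Gar} for all hyperbolic groups, and by Vergara \cite{Ver} for groups with Property (QT) and $3$-manifold groups. Recently, Gartland, Vergara and Zheng \cite{GVZ} obtained them for all finitely generated groups with Property A. They also proved that every group that embeds coarsely into a Hilbert space has such an action on some \emph{subspace} of $L^1$, which is built from the group.

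The Hilbert space is much more rigid. A conjecture of Shalom predicts proper uniformly Lipschitz affine actions on $\ell^2$ for hyperbolic groups; see \cite{Nis} for lattices in $\operatorname{Sp}(n,1)$, and \cite{GarZhe} for actions on $\ell^p$ with $p$ close to $1$. In contrast, every uniformly Lipschitz affine action on $\ell^p$ ($1<p<\infty$) of a lattice in a higher rank simple Lie group has a fixed point \cite{Opp, dLdlS}. There is also a rigidity theorem for actions that are not affine. Fisher and Margulis \cite{FisMar} showed that an action of a group with Property (T) on a Hilbert space has a fixed point as soon as its Lipschitz constant is close enough to $1$.

In this paper, we solve the problem above on $\ell^2$ and $\ell^1$ for general uniformly Lipschitz actions. Throughout, \emph{actions are not assumed to be affine}.

\begin{thm}\label{Thm_main}
For a countable group $G$, the following are equivalent.
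\begin{itemize}
\item[a)] $G$ embeds coarsely into a Hilbert space.
\item[b)] $G$ has a proper uniformly Lipschitz action on $\ell^2$.
\item[c)] $G$ has a proper uniformly Lipschitz action on $\ell^1$.
\item[d)] For every $p\in[1,\infty)$, $G$ has a proper uniformly Lipschitz action on $\ell^p$.
\end{itemize}
Moreover, the Lipschitz constant in (d) can be chosen to depend only on $p$.
\end{thm}

Thus coarse embeddability is exactly the property obtained by replacing isometries with uniformly Lipschitz maps in the definition of the Haagerup property. The theorem covers all groups with Property A \cite{Yu}, such as hyperbolic groups, countable linear groups \cite{GHW} and $\operatorname{Out}(F_n)$ \cite{BGH}. In particular, $\operatorname{SL}(3,\Z)$ has a proper uniformly Lipschitz action on $\ell^2$. Hence the results of \cite{Opp, dLdlS} fail without the assumption that the action is affine, and that of \cite{FisMar} fails above a universal Lipschitz constant, even if one only asks for bounded orbits. The same example shows that our actions cannot be made affine in general, and we make no claim about Shalom's conjecture, which concerns affine actions.

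We deduce Theorem \ref{Thm_main} from a general extension theorem. It says that, if the elements of a group can be extended one at a time, then they can be extended in a way that respects the group law.

\begin{thm}\label{Thm_ext}
Let $E$ be a nonzero Banach space, $p\in[1,\infty)$ and $L\geq 1$. Let $G$ be a countable group acting on a nonempty subset $X\subseteq E$. Assume that, for each $s\in G$, the map $x\mapsto s\cdot x$ extends to an $L$-Lipschitz map $E\to E$. Then $G$ has a $K$-Lipschitz action $\sigma$ on $E\times\ell^p(\N;E)$ such that
\begin{align*}
\sigma(s)(x,0)=(s\cdot x,0),\quad\forall s\in G,\ \forall x\in X,
\end{align*}
where $K$ depends only on $L$ and $p$.
\end{thm}

In a Hilbert space, the individual extensions are provided by Kirszbraun's theorem.

\begin{cor}\label{Cor_Kirsz}
Every $L$-Lipschitz action of a countable group on a subset of $\ell^2$ extends to a $K$-Lipschitz action on $\ell^2\oplus_2\ell^2$, where $K$ depends only on $L$.
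\end{cor}

For a single bi-Lipschitz map, such an extension follows from a classical trick of Klee \cite{Kle}; see \cite{MMMR}. That construction does not preserve relations, and it gives no uniform bound on the iterates of the extended map.

Corollary \ref{Cor_Kirsz} also determines which groups can act with unbounded orbits.

\begin{thm}\label{Thm_unb}
A countable group has a uniformly Lipschitz action on $\ell^2$ with unbounded orbits if and only if it has an isometric action with unbounded orbits on a metric space that embeds coarsely into a Hilbert space. In particular, this holds for every countable acylindrically hyperbolic group.
\end{thm}

The affine version of the last assertion holds on $\ell^1$ \cite{DruMac, Ver}, but it fails on $\ell^2$, as observed in \cite{DruMac}.

Our last result concerns the growth of orbits. We write $|\cdot|$ for a word length.

\begin{thm}\label{Thm_Nag}
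Let $G$ be a finitely generated group of finite Nagata dimension, and let $p\in[1,\infty)$.
\begin{itemize}
\item[a)] For every $\theta\in(0,1)$, there are a uniformly Lipschitz action $\sigma$ of $G$ on $\ell^p$ and $C\geq 1$ such that
\begin{align*}
\frac{1}{C}|s|^\theta\leq\|\sigma(s)0\|_p\leq C|s|^\theta,\quad\forall s\in G.
\end{align*}
\item[b)] $G$ has a uniformly Lipschitz action on $\ell^p$ with quasi-isometrically embedded orbits if and only if $G$ embeds quasi-isometrically into $\ell^p$.
\end{itemize}
\end{thm}

For $p=1$, part (a) is known with affine actions \cite[Theorem D]{GVZ}, and it is explained there why the hypothesis holds for higher rank lattices. For $p=2$, it should be compared with the fact that an isometric action with $\theta>1/2$ forces amenability \cite{GueKam}.

The proof of Theorem \ref{Thm_ext} has two steps. We first combine all the translates of the inclusion $X\subseteq E$, with weights given by a point of the unit sphere $S$ of $\ell^p(G)$. This produces an action on a bundle of Banach spaces over $S$, in the spirit of the groupoid actions that Skandalis, Tu and Yu \cite{STY} associate to coarse embeddings. We trivialise this bundle with estimates that allow us to collapse $S$ over the points of $X$. We then show that the resulting space is bi-Lipschitz equivalent to a Banach space. This step relies on the Lipschitz retraction of Benyamini and Sternfeld \cite{BenSte}.

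Section \ref{S_prelim} fixes the notation and states the results that we use. In Section \ref{S_sphere}, we show how to absorb the sphere, which is a statement with no group in it. Theorem \ref{Thm_ext} and Corollary \ref{Cor_Kirsz} are proved in Section \ref{S_ext}, and Theorem \ref{Thm_main} in Section \ref{S_proper}. Section \ref{S_orbits} contains the proofs of Theorems \ref{Thm_unb} and \ref{Thm_Nag}.

\section{{\bf Preliminaries}}\label{S_prelim}

\subsection{Conventions}
Banach spaces are real. Finite products carry the sum of the metrics, and $\oplus_p$ denotes an $\ell^p$ sum. We write $B(x,r)$ for the open ball, and $a_+=\max\{a,0\}$. A bijection is $L$-bi-Lipschitz if both it and its inverse are $L$-Lipschitz.

In Sections \ref{S_sphere} and \ref{S_ext}, $a\lesssim b$ means that $a\leq Cb$ for a constant $C$ depending only on $p$ and $L$, and $a\asymp b$ means that $a\lesssim b\lesssim a$.

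We will use two consequences of the triangle inequality. First, if $\xi,\xi'$ are unit vectors in a normed space and $a,a'\geq 0$, then
\begin{align}\label{polar}
\|a\xi-a'\xi'\|\leq |a-a'|+a\|\xi-\xi'\|\leq 3\|a\xi-a'\xi'\|.
\end{align}
Second, if the maps $F_a$ are uniformly bi-Lipschitz, and $a\mapsto F_a(y)$ is Lipschitz uniformly in $y$, then $(a,y)\mapsto(a,F_a(y))$ is bi-Lipschitz onto its image.

\subsection{Group actions and coarse embeddings}
An action of $G$ on a metric space $Y$ is \emph{$L$-Lipschitz} if every element of $G$ acts by an $L$-Lipschitz map, and \emph{uniformly Lipschitz} if this holds for some $L$. Such an action is \emph{proper} if, for some (equivalently, every) $o\in Y$ and every $r>0$, only finitely many $s\in G$ satisfy $d(s\cdot o,o)\leq r$.

A map $f:Y\to Y'$ is a \emph{coarse embedding} if there are nondecreasing functions $\rho_\pm:[0,\infty)\to[0,\infty)$, tending to infinity, such that
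\begin{align*}
\rho_-(d(x,y))\leq d(f(x),f(y))\leq\rho_+(d(x,y)),\quad\forall x,y\in Y.
\end{align*}
It is a \emph{quasi-isometric embedding} if one can take $\rho_-(r)=(r/C-C)_+$ and $\rho_+(r)=Cr+C$. A countable group is always endowed with a left-invariant metric whose balls are finite. Coarse embeddability does not depend on this choice. For an $L$-Lipschitz action,
\begin{align*}
L^{-1}d(o,s^{-1}t\cdot o)\leq d(s\cdot o,t\cdot o)\leq L\,d(o,s^{-1}t\cdot o),\quad\forall s,t\in G,
\end{align*}
so the orbit maps are coarse embeddings when the action is proper.

\subsection{Lipschitz extensions and retractions}
A metric space has \emph{finite Nagata dimension} if there are $n\in\N$ and $\gamma>0$ such that, for every $r>0$, it has a cover by sets of diameter at most $\gamma r$ with the property that every set of diameter at most $r$ meets at most $n+1$ members of the cover. This condition is preserved by bi-Lipschitz maps, and by replacing $d$ with $d^\theta$ for $\theta\in(0,1)$.

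For the following three theorems, see \cite[Chapter 1]{BenLin}, \cite[Theorem 1.6]{LanSch} and \cite{BenSte} respectively.

\begin{thm}[Kirszbraun]\label{Thm_K}
Every $L$-Lipschitz map from a subset of $\ell^2$ to $\ell^2$ has an $L$-Lipschitz extension to $\ell^2$.
\end{thm}

\begin{thm}[Lang--Schlichenmaier]\label{Thm_LS}
Let $X$ be a nonempty closed subset of a Banach space $E$. If $X$ has finite Nagata dimension, then there is $C>0$ such that every $L$-Lipschitz map $X\to E$ has a $CL$-Lipschitz extension to $E$.
\end{thm}

\begin{thm}[Benyamini--Sternfeld]\label{Thm_BS}
In every infinite-dimensional normed space, there is a Lipschitz retraction from the closed unit ball onto the unit sphere.
\end{thm}

\section{{\bf Absorbing a sphere}}\label{S_sphere}

The goal of this section is the following result.

\begin{prop}\label{Prop_cone}
Let $p\in[1,\infty)$, and let
\begin{align*}
\mathcal{C}=\left\{(r,w,u)\in[0,\infty)\times\ell^p\times\ell^p\ \mid\ \|u\|=r+\|w\|\right\}.
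\end{align*}
There is a bi-Lipschitz bijection $\Lambda:\mathcal{C}\to[0,\infty)\times\ell^p$ that preserves the first coordinate and sends $0$ to $0$.
\end{prop}

Related results, on bi-Lipschitz homeomorphisms between balls and spheres, have recently appeared in \cite{Ham, Seq}. We do not use them. For us, it is essential to keep control of the parameter $r$ down to $r=0$.

Write $u=(r+\|w\|)\xi$, where $\xi$ is a unit vector. By \eqref{polar}, the distance on $\mathcal{C}$ is comparable to
\begin{align}\label{dist_cone}
|r-r'|+\|w-w'\|+(r+\|w\|)\|\xi-\xi'\|.
\end{align}
The radial projection between the unit spheres of two equivalent norms is bi-Lipschitz, so we may replace $\ell^p$ by any isomorphic space. We set
\begin{align*}
Q=\ell^p,\qquad W=Q\times\R,\qquad S=\{(q,h)\in W\ \mid\ \|q\|+|h|=1\}.
\end{align*}
We take $w\in W$ and $\xi\in S$, and the target of $\Lambda$ will be $[0,\infty)\times Z$, where $Z=Q\times W$.

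We begin by moving one factor of $Z$ away from the other.

\begin{lem}\label{Lem_disj}
There are $\delta\in(0,1/4)$ and a bi-Lipschitz bijection $H$ of $Q\times W$, equal to the identity outside $\{\|q\|\leq 1/4,\ \|w\|\leq 1/4\}$, such that the first coordinate of $H(q,w)$ has norm at least $\delta$ whenever $\|w\|\leq\delta$.
\end{lem}
\begin{proof}
By Theorem \ref{Thm_BS}, there is a Lipschitz map $\varrho:Q\to Q$ such that $\|\varrho(q)\|\geq 1$ for all $q$, and $\varrho(q)=q$ if $\|q\|\geq 1$. Let $\theta(q)=\min\{1,(3-\|q\|)_+\}$. Define bounded Lipschitz maps $\chi:Q\to W$ and $\psi:W\to Q$ by
\begin{align*}
\chi(q)=(\theta(q)q,\theta(q)),\qquad \psi(q,h)=\min\{1,(2h-1)_+\}\,(\varrho(q)-q).
\end{align*}
Then $\psi(\chi(q))=\varrho(q)-q$ for all $q\in Q$. Indeed, $\theta(q)=1$ if $\|q\|\leq 2$. If $\|q\|>2$, then either $\theta(q)\leq 1/2$ or $\|\theta(q)q\|>1$, and both sides vanish. Therefore, applying successively the maps
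\begin{align*}
(q,w)\mapsto(q,w+\chi(q)),\qquad (q,w)\mapsto(q+\psi(w),w),
\end{align*}
we send $(q,0)$ to $(\varrho(q),\chi(q))$.

We now cut these maps off. They are the $n$-th iterates of $\id+\frac1n U_1$ and $\id+\frac1n U_2$, where $U_1(q,w)=(0,\chi(q))$ and $U_2(q,w)=(\psi(w),0)$. During these $2n$ steps, the points $(q,0)$ with $\|q\|\leq 3$ remain in a ball that does not depend on $n$. Let $\zeta:Z\to[0,1]$ be a Lipschitz function with bounded support, equal to $1$ on this ball. For $n$ large, $\frac1n\zeta U_1$ and $\frac1n\zeta U_2$ are $\frac12$-Lipschitz, so
\begin{align*}
H_0=\left(\id+\tfrac1n\zeta U_2\right)^n\circ\left(\id+\tfrac1n\zeta U_1\right)^n
\end{align*}
is a bi-Lipschitz bijection, equal to the identity outside a bounded set. It sends $(q,0)$ to $(\varrho(q),\chi(q))$ if $\|q\|\leq 3$. It fixes $(q,0)$ if $\|q\|\geq 3$, since $U_1$ and $U_2$ vanish there. Hence the first coordinate of $H_0(q,0)$ always has norm at least $1$.

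Take $H(z)=\varepsilon H_0(z/\varepsilon)$ with $\varepsilon>0$ small. The first coordinate of $H(q,w)$ has norm at least $\varepsilon-\Lip(H)\|w\|$, so any small enough $\delta$ works.
\end{proof}

Next we identify $S\times W$ with $Z$. We do this by constructing a map with a globally attracting fixed point, and spreading a chart by iteration, as in the classical linearisation of Koenigs.

\begin{lem}\label{Lem_Psi}
There are $\lambda>1$ and a bijection $\Psi:S\times W\to Z$ such that $\Psi$ and $\Psi^{-1}$ are Lipschitz on bounded sets, and
\begin{align}\label{Psi_hom}
\Psi(\xi,\lambda w)=\lambda\Psi(\xi,w),\qquad \|\Psi(\xi,w)\|\asymp\|w\|,
\end{align}
whenever $\|w\|\geq 1$.
\end{lem}
\begin{proof}
Let $H$ and $\delta$ be as in Lemma \ref{Lem_disj}, and let $\lambda=1/\delta$. The map $(q,h)\mapsto q$ is a bi-Lipschitz bijection from each of the hemispheres $\{h\leq 0\}$, $\{h\geq 0\}$ of $S$ onto the closed unit ball of $Q$. Define a bijection $\Theta_1$ of $S\times W$ as $H$ on $\{h\leq 0\}$, in the coordinates $(q,w)$, and as the identity on $\{h\geq 0\}$. It is bi-Lipschitz on each half, it has bounded displacement, and it only moves points with $h\leq -3/4$. Hence it is bi-Lipschitz. It is the identity on $\{\|w\|>1/4\}$, and
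\begin{align}\label{Theta1}
\Theta_1(\{\|w\|\leq\delta\})\subseteq\{h\geq -1+\delta,\ \|w\|\leq 1/4\}.
\end{align}

Let $\tau$ be an increasing piecewise affine homeomorphism of $[-1,1]$ such that
\begin{align*}
\tau(h)=1-\frac{1-h}{\lambda},\quad\forall h\in[-1+\delta,1].
\end{align*}
Note that $\tau\geq 1/2$ on this interval. Put $\tau_w=\kappa(w)\tau+(1-\kappa(w))\id$, where $\kappa(w)=\min\{1,(2-2\|w\|)_+\}$. Write the points of $S$ as $((1-|h|)v,h)$, with $v$ a unit vector of $Q$. Let $\Theta_2$ be the bijection of $S\times W$ that keeps $v$ and $w$, and replaces $h$ by $\tau_w(h)$. By \eqref{polar}, the distance on $S\times W$ is comparable to
\begin{align*}
|h-h'|+\|w-w'\|+(1-|h|)\|v-v'\|.
\end{align*}
The maps $\tau_w$ are uniformly bi-Lipschitz and fix $\pm1$, so $1-|\tau_w(h)|\asymp 1-|h|$. They also depend on $w$ in a Lipschitz way. Hence $\Theta_2$ is bi-Lipschitz.

Consider the bi-Lipschitz bijection $f(\xi,w)=\Theta_2\Theta_1(\xi,w/\lambda)$, and the chart
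\begin{align*}
c:\Omega=\{h\geq 1/2,\ \|w\|\leq 1/2\}\to Z,\qquad c((q,h),w)=(q,w).
\end{align*}
This chart is bi-Lipschitz onto a neighbourhood of $0$. By construction and \eqref{Theta1},
\begin{itemize}
\item[(i)] $f(\xi,w)=(\xi,w/\lambda)$ if $\|w\|\geq\lambda$;
\item[(ii)] $f$ maps $\{\|w\|\leq\lambda\}$ into $\{\|w\|\leq 1\}$, and $\{\|w\|\leq 1\}$ into $\Omega$;
\item[(iii)] $c\circ f=\lambda^{-1}c$ on $\Omega$.
\end{itemize}
Thus every bounded set is mapped into $\Omega$ by all large iterates of $f$, and
\begin{align*}
\Psi(y)=\lambda^n c(f^n(y))
\end{align*}
does not depend on $n$ once $f^n(y)\in\Omega$. This defines an injective map, which is Lipschitz on bounded sets. On $\lambda^n c(\Omega)$, it has the Lipschitz inverse $z\mapsto f^{-n}(c^{-1}(\lambda^{-n}z))$, and every bounded subset of $Z$ is contained in such a set.

Since $\Psi\circ f=\lambda^{-1}\Psi$, the identity in \eqref{Psi_hom} follows from (i). On $\{1\leq\|w\|\leq\lambda\}$, the map $\Psi$ is bounded and avoids $\Psi(\Omega)=c(\Omega)$. Together with the identity, this gives the norm estimate.
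\end{proof}

It remains to introduce the parameter $r$, for which we use Alexander's trick.

\begin{proof}[Proof of Proposition \ref{Prop_cone}]
Let $D(\xi,w)=(\xi,\lambda w)$, and $\Phi=\lambda\,\Psi\circ D^{-1}\circ\Psi^{-1}$. By Lemma \ref{Lem_Psi}, $\Phi$ is a bijection of $Z$, equal to the identity outside some ball $B(0,R)$, and $\Phi^{\pm1}$ are Lipschitz on bounded sets. Hence $\Phi$ is bi-Lipschitz. Put $\Phi_0=\id$, and $\Phi_a(z)=a\Phi(z/a)$ for $a\in(0,1]$. These bijections are uniformly bi-Lipschitz, and equal to the identity outside $B(0,R)$. Moreover, if $g=\Phi-\id$ and $a'<a$, then
\begin{align*}
\|\Phi_a(z)-\Phi_{a'}(z)\|\leq(a-a')\left(\|g\|_\infty+R\Lip(g)\right).
\end{align*}
This follows from $\Phi_a(z)=z+ag(z/a)$, since the left-hand side vanishes unless $\|z\|\leq aR$.

For $r\in[1,\lambda]$, let $\Psi_r=\Phi_{(r-1)/(\lambda-1)}\circ\Psi$. Since $\Psi_\lambda\circ D=\lambda\Psi_1$, the rule
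\begin{align*}
\Psi_{\lambda r}\circ D=\lambda\Psi_r
\end{align*}
extends this to a family of bijections $\Psi_r:S\times W\to Z$, indexed by $r>0$. For $w\neq 0$, let $\Psi_0(\xi,w)=\lambda^{-n}\Psi(\xi,\lambda^n w)$, with $n$ large. By Lemma \ref{Lem_Psi}, $\Psi_0$ is a well-defined bijection from $S\times(W\setminus\{0\})$ onto $Z\setminus\{0\}$. It satisfies $\|\Psi_0(\xi,w)\|\asymp\|w\|$, and it is bi-Lipschitz on $\{a\leq\|w\|\leq b\}$ for all $0<a<b$. Furthermore, there is $M\geq 1$ such that
\begin{align}\label{Psi_r=Psi_0}
\Psi_r(\xi,w)=\Psi_0(\xi,w)\quad\text{if } \|w\|\geq Mr>0.
\end{align}
For $r\in[1,\lambda]$, this follows from \eqref{Psi_hom} and the fact that $\Phi_a=\id$ outside $B(0,R)$. The general case follows by scaling.

Define $\Lambda(0)=0$, and otherwise
\begin{align*}
\Lambda\big(r,w,(r+\|w\|)\xi\big)=(r,\Psi_r(\xi,w)).
\end{align*}
This is a bijection from $\mathcal{C}$ onto $[0,\infty)\times Z$, and $\Lambda(\lambda y)=\lambda\Lambda(y)$ for all $y\in\mathcal{C}$.

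Fix $b>1$, and consider the shell $\mathcal{C}_b=\{1\leq r+\|w\|\leq b\}$. There, \eqref{dist_cone} is equivalent to the product distance in the coordinates $(r,w,\xi)$. Let $\varepsilon=1/(2M+2)$. On the part of $\mathcal{C}_b$ where $r\leq 2\varepsilon$, we have $\|w\|\geq 2\varepsilon M\geq Mr$, so $\Lambda$ is bi-Lipschitz by \eqref{Psi_r=Psi_0}. It is also bi-Lipschitz on the part where $r\geq\varepsilon$, because the maps $\Psi_r$ with $r\in[\varepsilon,b]$ are uniformly bi-Lipschitz on $\{\|w\|\leq b\}$, and Lipschitz in $r$. Both parts and their images are bounded, and two points that do not lie in a common part satisfy $|r-r'|\geq\varepsilon$. Therefore $\Lambda$ is bi-Lipschitz on $\mathcal{C}_b$.

On each of the two parts, $\|\Lambda\|$ is also bounded away from $0$. By scaling, $\|\Lambda(y)\|\asymp\|y\|$ on $\mathcal{C}$. Finally, let $y,y'\in\mathcal{C}$ with $\|y'\|\leq\|y\|$ and $y\neq0$. If $\|y'\|/\|y\|$ is below a small enough constant, then $\|y-y'\|$ and $\|\Lambda(y)-\Lambda(y')\|$ are both comparable to $\|y\|$. Otherwise, multiplication by a power of $\lambda$ sends both points into $\mathcal{C}_b$, for a fixed $b$. In both cases, $\|\Lambda(y)-\Lambda(y')\|\asymp\|y-y'\|$.
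\end{proof}

\section{{\bf Equivariant extensions}}\label{S_ext}

\subsection{A barycentre}
We will need to average measures in a way that ignores their tails. Let $\nu$ be a countably supported probability measure on a Banach space $E$, and let $r>0$. Define
\begin{align*}
m_{\nu,r}(y)=\int\left(1-\frac{\|y-y'\|}{r}\right)_+d\nu(y'),\qquad \omega_{\nu,r}=\left(m_{\nu,r}-\tfrac12\right)_+,
\end{align*}
and, when it makes sense,
\begin{align*}
\bary(\nu,r)=\frac{\int y\,\omega_{\nu,r}(y)\,d\nu(y)}{\int\omega_{\nu,r}\,d\nu}.
\end{align*}
We say that $(\nu,r)$ is \emph{centred at} $x\in E$ if $\int\|y-x\|\,d\nu(y)\leq r/8$.

\begin{lem}\label{Lem_bar}
Assume that $(\nu,r)$ is centred at $x$.
\begin{itemize}
\item[a)] The point $\bary(\nu,r)$ is well defined, and $\|\bary(\nu,r)-x\|\leq 2r$.
\item[b)] Let $(\nu',r')$ also be centred at $x$, with $r/2\leq r'\leq 2r$. Let $\eta\geq0$ be such that $|\int f\,d(\nu-\nu')|\leq\eta$ for every $1$-Lipschitz function $f:E\to\R$ vanishing outside $B(x,5r)$. Then
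\begin{align*}
\|\bary(\nu,r)-\bary(\nu',r')\|\lesssim\eta+|r-r'|.
\end{align*}
\end{itemize}
\end{lem}
\begin{proof}
We may assume that $x=0$. Write $\omega=\omega_{\nu,r}$ and $\omega'=\omega_{\nu',r'}$. We have
\begin{align*}
\int m_{\nu,r}\,d\nu\geq 1-\frac1r\iint\|y-y'\|\,d\nu(y)\,d\nu(y')\geq\frac34,
\end{align*}
so $\int\omega\,d\nu\geq 1/4$. If $\|y\|\geq 2r$, then $m_{\nu,r}(y)\leq\nu(\{\|y'\|\geq r\})\leq 1/8$. Thus $\omega$ vanishes outside $B(0,2r)$, and (a) follows.

For (b), put $\varepsilon=\eta+|r-r'|$. Both $\omega$ and $\omega'$ vanish outside $B(0,4r)$. For $y$ in this ball,
\begin{align*}
|m_{\nu,r}(y)-m_{\nu',r}(y)|\leq\frac{\eta}{r},\qquad |m_{\nu',r}(y)-m_{\nu',r'}(y)|\leq\frac{|r-r'|}{r}.
\end{align*}
Hence $\|\omega-\omega'\|_\infty\leq\varepsilon/r$. The function $\omega$ is $\frac1r$-Lipschitz, and $y\mapsto y\,\omega(y)$ is $3$-Lipschitz. Applying the hypothesis to the former, and to the latter composed with functionals of norm one, we get
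\begin{align*}
\left|\int\omega\,d\nu-\int\omega'\,d\nu'\right|\leq\frac{2\varepsilon}{r},\qquad
\left\|\int y\,\omega\,d\nu-\int y\,\omega'\,d\nu'\right\|\leq 7\varepsilon.
\end{align*}
This proves (b), since the numerators have norm at most $4r$ and the denominators are at least $1/4$.
\end{proof}

\subsection{Weighted translates}
Until the proof of Theorem \ref{Thm_ext}, we work under the following assumptions.
\begin{itemize}
\item[($*$)] $G$ is a countably infinite group acting on a closed subset $X$ of a nonzero Banach space $E$, with $0\in X$. For each $t\in G$, $T_t$ is an $L$-bi-Lipschitz bijection of $E$ extending $x\mapsto t\cdot x$.
\end{itemize}
From now on, $S$ denotes the unit sphere of $\ell^p(G)$, and $V=\ell^p(G;E)$. The group acts isometrically on both by left translation: $(sv)(t)=v(s^{-1}t)$. For $\xi\in\ell^p(G)$, define $P_\xi:E\to V$ by
\begin{align*}
(P_\xi a)(t)=\xi(t)\left(T_t^{-1}(a)-T_t^{-1}(0)\right),\quad\forall a\in E,\ \forall t\in G.
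\end{align*}
This expression is linear in $\xi$, though not in $a$, and
\begin{align}\label{P_bilip}
L^{-1}\|\xi\|\|a-a'\|\leq\|P_\xi a-P_\xi a'\|\leq L\|\xi\|\|a-a'\|.
\end{align}
Since $T_t^{-1}(x)=t^{-1}\cdot x$ for $x\in X$, we also have
\begin{align}\label{P_equiv}
s(P_\xi x)=P_{s\xi}(s\cdot x)-P_{s\xi}(s\cdot 0),\quad\forall s\in G,\ \forall x\in X.
\end{align}

\begin{lem}\label{Lem_R}
There are maps $R_\xi:V\to E$, indexed by $\xi\in S$, such that $R_\xi(P_\xi x)=x$ and
\begin{align*}
\|R_\xi(P_\xi x+z)-R_{\xi'}(P_{\xi'}x+z')\|\lesssim\|z-z'\|+\|z\|\|\xi-\xi'\|,
\end{align*}
for all $x\in X$, $\xi,\xi'\in S$ and $z,z'\in V$.
\end{lem}
\begin{proof}
For $\xi\in S$ and $v\in V$, let $d=\dist(v,P_\xi(X))$, and define a probability measure on $E$ by
\begin{align*}
\nu=\sum_{\xi(t)\neq 0}|\xi(t)|^p\,\delta_{y_t},\qquad y_t=T_t\left(t^{-1}\cdot 0+\frac{v(t)}{\xi(t)}\right).
\end{align*}
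If $v=P_\xi x+z$ with $x\in X$, then $y_t=T_t(t^{-1}\cdot x+z(t)/\xi(t))$. By H\"older's inequality,
\begin{align*}
\int\|y-x\|\,d\nu(y)\leq L\sum_{\xi(t)\neq0}|\xi(t)|^{p-1}\|z(t)\|\leq L\|z\|.
\end{align*}
Thus, if $d>0$, the pair $(\nu,48Ld)$ is centred at every $x\in X$ such that $\|v-P_\xi x\|\leq 6d$. In this case, we set $R_\xi(v)=\bary(\nu,48Ld)$. If $d=0$, then $v=P_\xi x$ for a unique $x\in X$, by \eqref{P_bilip} and the completeness of $X$. We then set $R_\xi(v)=x$.

Now fix $v=P_\xi x+z$ and $v'=P_{\xi'}x+z'$. Let $d,\nu$ and $d',\nu'$ be associated to $(\xi,v)$ and $(\xi',v')$, and put
\begin{align*}
\Delta=\|z-z'\|+\|z\|\|\xi-\xi'\|.
\end{align*}
Exchanging the roles of the two pairs changes $\Delta$ by a factor of at most $3$.

We first examine the effect of changing $x$. Let $x_1\in X$, write $v=P_\xi x_1+z_1$ and $v'=P_{\xi'}x_1+z_1'$, and assume that $\|z_1\|\leq 2\|z\|$. By \eqref{P_bilip}, $\|x-x_1\|\leq 3L\|z\|$. Since
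\begin{align*}
z_1-z_1'=z-z'+P_{\xi-\xi'}x-P_{\xi-\xi'}x_1,
\end{align*}
another application of \eqref{P_bilip} gives
\begin{align}\label{change_x}
\|z_1-z_1'\|+\|z_1\|\|\xi-\xi'\|\lesssim\Delta.
\end{align}
In particular, $d'-\|z_1\|\lesssim\Delta$. Taking the infimum over $x_1$, and using symmetry, we obtain
\begin{align}\label{d-d'}
|d-d'|\lesssim\Delta.
\end{align}
We can always choose $x_1$ so that $\|z_1\|\leq 2d\leq 2\|z\|$. Then $\|R_\xi(v)-x_1\|\leq 96Ld$ by Lemma \ref{Lem_bar}(a). This gives the first of the following estimates, and the second is proved in the same way:
\begin{align}\label{R-x}
\|R_\xi(v)-x\|\lesssim\|z\|,\qquad\|R_{\xi'}(v')-x\|\lesssim\|z'\|.
\end{align}
These hold for every choice of $x$. By \eqref{change_x}, we may replace $x$ with $x_1$, and so we assume from now on that $\|z\|\leq 2d$.

By \eqref{d-d'}, there is $c>0$, depending only on $L$, such that $\Delta<cd$ implies $\|z-z'\|\leq d$ and $|d-d'|\leq d/2$. If $\Delta\geq cd$, then \eqref{R-x} gives
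\begin{align*}
\|R_\xi(v)-R_{\xi'}(v')\|\lesssim\|z\|+\|z'\|\leq 4d+\Delta\lesssim\Delta.
\end{align*}
Assume now that $\Delta<cd$, and put $r=48Ld$, $r'=48Ld'$. Then $r/2\leq r'\leq 2r$ and $\|z'\|\leq 3d\leq 6d'$, so $(\nu,r)$ and $(\nu',r')$ are both centred at $x$. By Lemma \ref{Lem_bar}(b) and \eqref{d-d'}, it only remains to show that
\begin{align}\label{test}
\left|\int f\,d(\nu-\nu')\right|\lesssim\Delta
\end{align}
for every $1$-Lipschitz function $f$ vanishing outside $B(x,5r)$.

Let $f_t(a)=f(T_t(t^{-1}\cdot x+a))$. This function is $L$-Lipschitz, bounded by $5r$, and zero for $\|a\|\geq 5Lr$. For $\alpha\in\R$ and $b\in E$, put $k_t(\alpha,b)=|\alpha|^pf_t(b/\alpha)$, with $k_t(0,b)=0$. Then
\begin{align*}
\int f\,d(\nu-\nu')=\sum_{t\in G}\Big(k_t(\xi(t),z(t))-k_t(\xi'(t),z'(t))\Big).
\end{align*}
Let $|\alpha'|\leq|\alpha|$ with $\alpha\neq0$. We have $|k_t(\alpha,b)-k_t(\alpha,b')|\leq L|\alpha|^{p-1}\|b-b'\|$. Moreover, $k_t(\alpha,b')$ and $k_t(\alpha',b')$ both vanish unless $\|b'\|\leq 5Lr|\alpha|$. In that case,
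\begin{align*}
|k_t(\alpha,b')-k_t(\alpha',b')|&\leq 5r\left(|\alpha|^p-|\alpha'|^p\right)+L|\alpha'|^p\|b'\|\frac{|\alpha-\alpha'|}{|\alpha\alpha'|}\\
&\lesssim r|\alpha|^{p-1}|\alpha-\alpha'|,
\end{align*}
where the second summand is absent if $\alpha'=0$. Hence, for all $\alpha,\alpha',b,b'$,
\begin{align*}
|k_t(\alpha,b)-k_t(\alpha',b')|\lesssim(|\alpha|+|\alpha'|)^{p-1}\left(\|b-b'\|+r|\alpha-\alpha'|\right).
\end{align*}
Summing over $t$ and applying H\"older's inequality, we get
\begin{align*}
\left|\int f\,d(\nu-\nu')\right|\lesssim\|z-z'\|+r\|\xi-\xi'\|.
\end{align*}
Since $r\leq 48L\|z\|$, this proves \eqref{test}.
\end{proof}

\subsection{A cocycle over the sphere}
Let $A=E\times V$. We identify $X$ with $X\times\{0\}\subseteq A$, and write $\rho(y)=\dist(y,X)$ for $y\in A$.

\begin{lem}\label{Lem_cocycle}
There are bijections $\beta(s,\xi):A\to A$, indexed by $s\in G$ and $\xi\in S$, such that
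\begin{align}
\beta(st,\xi)&=\beta(s,t\xi)\circ\beta(t,\xi),\label{beta1}\\
\beta(s,\xi)x&=s\cdot x,\label{beta2}\\
\|\beta(s,\xi)y-\beta(s,\xi')y'\|&\lesssim\|y-y'\|+\rho(y)\|\xi-\xi'\|,\label{beta3}
\end{align}
for all $s,t\in G$, $\xi,\xi'\in S$, $x\in X$ and $y,y'\in A$.
\end{lem}
\begin{proof}
Consider three families of embeddings of $X$ into $A$:
\begin{align*}
\iota^0_\xi(x)=(x,0),\qquad\iota^1_\xi(x)=(x,P_\xi x),\qquad\iota^2_\xi(x)=(0,P_\xi x).
\end{align*}
We say that a family of maps $B_\xi:A\to A$ has \emph{type} $(j,k)$ if the recentred maps
\begin{align*}
B_\xi^x(z)=B_\xi(\iota^j_\xi(x)+z)-\iota^k_\xi(x)
\end{align*}
fix $0$ and satisfy
\begin{align}\label{type}
\|B_\xi^x(z)-B_{\xi'}^x(z')\|\lesssim\|z-z'\|+\|z\|\|\xi-\xi'\|,
\end{align}
for all $x\in X$, $\xi,\xi'\in S$ and $z,z'\in A$. In this case, $\|B_\xi^x(z)\|\lesssim\|z\|$. It follows that a family of type $(j,k)$, followed by a family of type $(k,l)$, has type $(j,l)$.

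The mutually inverse maps $(a,v)\mapsto(a,v\pm P_\xi a)$ have types $(0,1)$ and $(1,0)$. Indeed, their recentred maps are $(a,v)\mapsto(a,v\pm(P_\xi(x+a)-P_\xi x))$, and by \eqref{P_bilip},
\begin{align*}
&\|(P_\xi(x+a)-P_\xi x)-(P_{\xi'}(x+a')-P_{\xi'}x)\|\\
&\qquad\leq\|P_{\xi-\xi'}(x+a)-P_{\xi-\xi'}x\|+\|P_{\xi'}(x+a)-P_{\xi'}(x+a')\|\\
&\qquad\leq L\|a\|\|\xi-\xi'\|+L\|a-a'\|.
\end{align*}
By Lemma \ref{Lem_R}, the mutually inverse maps $(a,v)\mapsto(a\mp R_\xi(v),v)$ have types $(1,2)$ and $(2,1)$. Composing, we obtain bijections $J_\xi$ of type $(0,2)$, whose inverses $I_\xi$ have type $(2,0)$.

Now define $\gamma(s,\xi)(a,v)=(a,sv+P_{s\xi}(s\cdot 0))$, and let $\pi(s)(a,v)=(a,sv)$, which is an isometric representation on $A$. By \eqref{P_equiv},
\begin{align*}
\gamma(s,\xi)(\iota^2_\xi(x)+z)=\iota^2_{s\xi}(s\cdot x)+\pi(s)z,\quad\forall x\in X,\ \forall z\in A.
\end{align*}
This shows that $\gamma$ satisfies \eqref{beta1}. Hence so does
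\begin{align*}
\beta(s,\xi)=I_{s\xi}\circ\gamma(s,\xi)\circ J_\xi.
\end{align*}
Moreover, for $x\in X$ and $y\in A$,
\begin{align*}
\beta(s,\xi)y=s\cdot x+I_{s\xi}^{s\cdot x}\left(\pi(s)J_\xi^x(y-x)\right).
\end{align*}
This gives \eqref{beta2}. Applying \eqref{type} twice, we also get
\begin{align*}
\|\beta(s,\xi)y-\beta(s,\xi')y'\|\lesssim\|y-y'\|+\|y-x\|\|\xi-\xi'\|.
\end{align*}
Taking the infimum over $x\in X$ yields \eqref{beta3}.
\end{proof}

The factor $\rho(y)$ in \eqref{beta3} is what allows us to collapse the sphere over $X$.

\begin{proof}[Proof of Theorem \ref{Thm_ext}]
Assume first that ($*$) holds, and define
\begin{align*}
Y=\left\{(y,w,u)\in A\times\ell^p\times\ell^p(G)\ \mid\ \|u\|=\rho(y)+\|w\|\right\}.
\end{align*}
For $\xi\in S$, let $[y,w,\xi]$ denote the point $(y,w,(\rho(y)+\|w\|)\xi)$ of $Y$. This point determines $\xi$, except when $y\in X$ and $w=0$. By \eqref{beta1} and \eqref{beta2}, the formula
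\begin{align*}
s\cdot[y,w,\xi]=[\beta(s,\xi)y,w,s\xi]
\end{align*}
gives a well-defined action of $G$ on $Y$, with $s\cdot(x,0,0)=(s\cdot x,0,0)$ for $x\in X$. Since $\rho$ is $1$-Lipschitz, \eqref{polar} shows that the distance on $Y$ is comparable to
\begin{align*}
\|y-y'\|+\|w-w'\|+(\rho(y)+\|w\|)\|\xi-\xi'\|.
\end{align*}
By \eqref{beta2} and \eqref{beta3}, $\rho(\beta(s,\xi)y)\lesssim\rho(y)$. Together with \eqref{beta3}, this shows that the action on $Y$ is uniformly Lipschitz, with a constant depending only on $L$ and $p$.

Identify $\ell^p(G)$ with $\ell^p$, and let $\Lambda_2$ be the second coordinate of the map $\Lambda$ of Proposition \ref{Prop_cone}. The map
\begin{align*}
(y,w,u)\in Y\quad\longmapsto\quad(y,\Lambda_2(\rho(y),w,u))\in A\times\ell^p
\end{align*}
is Lipschitz. It has the Lipschitz inverse $(y,b)\mapsto(y,w,u)$, where $(\rho(y),w,u)=\Lambda^{-1}(\rho(y),b)$. It also sends $(x,0,0)$ to $(x,0)$ for $x\in X$. Conjugating by this map, we extend the action on $X$ to a uniformly Lipschitz action on $E\times\ell^p(G;E)\times\ell^p$.

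In the general case, let $F_s:E\to E$ be the given extensions. By continuity, they define an action on the closure of $X$, so we may assume that $X$ is closed. After a translation, $0\in X$. Replacing $G$ with $G\times\Z$, where $\Z$ acts trivially, we may assume that $G$ is infinite. Following Klee \cite{Kle}, let $T_s$ be the bijection of $E\times E$ obtained by applying successively
\begin{align*}
(a,b)\mapsto(a,b+F_s(a)),\qquad(a,b)\mapsto(a-F_{s^{-1}}(b),b),\qquad(a,b)\mapsto(b,a).
\end{align*}
It is $(1+L)^2$-bi-Lipschitz, and $T_s(x,0)=(s\cdot x,0)$ for $x\in X$. Thus ($*$) holds in $E\times E$, and the action extends to
\begin{align*}
E\times\big(E\times\ell^p(G;E\times E)\times\ell^p\big).
\end{align*}
Since $E\neq\{0\}$, the space $\ell^p(\N;E)$ contains a $1$-complemented isometric copy of $\ell^p$. Hence the space in parentheses is isomorphic to $\ell^p(\N;E)$, with universal constants.
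\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_Kirsz}]
By Theorem \ref{Thm_K}, we can apply Theorem \ref{Thm_ext} with $E=\ell^2$ and $p=2$.
\end{proof}

\section{{\bf Proper actions on $\ell^p$}}\label{S_proper}

In order to prove Theorem \ref{Thm_main}, we must embed $G$ into $\ell^p$ in such a way that left translations extend to uniformly Lipschitz maps of $\ell^p$. The passage from coarse to Lipschitz estimates by slowing down the metric appears in the coarse-to-Lipschitz dictionary of \cite{GVZ}. Here we also need a substitute for Kirszbraun's theorem when $p\neq 2$.

We start from a standard fact; see \cite[Proposition 2.1]{DadGue}.

\begin{lem}\label{Lem_DG}
For every $p\in[1,\infty)$, there is $c=c(p)\in(0,1]$, with $c(2)=1$, such that the following holds. Let $Y$ be a countable metric space that embeds coarsely into a Hilbert space, and let $R\geq0$, $\varepsilon>0$. Then there are $R'\geq R+1$ and a map $\psi$ from $Y$ to the unit sphere of $\ell^p$ such that
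\begin{align*}
d(x,y)\leq R\ \Rightarrow\ \|\psi(x)-\psi(y)\|\leq\varepsilon,\qquad
d(x,y)>R'\ \Rightarrow\ \|\psi(x)-\psi(y)\|\geq c.
\end{align*}
\end{lem}
\begin{proof}
Let $f$ be a coarse embedding into a Hilbert space, and let $a>0$. The kernel $\exp(-a\|f(x)-f(y)\|^2)$ is positive definite, so it equals $\langle\psi(x),\psi(y)\rangle$ for some unit vectors in $\ell^2$. Taking $a$ small, and then $R'$ large, proves the case $p=2$. For other values of $p$, compose with the Mazur map, which is a uniform homeomorphism between the unit spheres of $\ell^2$ and $\ell^p$; see \cite[Theorem 9.1]{BenLin}.
\end{proof}

The next lemma extends maps that are almost constant at a fixed scale. The resulting Lipschitz constant does not depend on $N$ or $\eta$.

\begin{lem}\label{Lem_slow}
Let $E,F$ be Banach spaces, $0<\eta\leq c\leq 1$ and $N\geq1$. Let $X\subseteq E$ be a nonempty set whose distinct points are at distance at least $\eta$, and which has at most $N$ points in each open ball of radius $c/2$. Let $b:X\to F$ satisfy $\|b\|_\infty\leq 2$, and
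\begin{align*}
\|x-x'\|<c\ \Rightarrow\ \|b(x)-b(x')\|\leq\eta/N.
\end{align*}
Then $b$ has a $(36/c)$-Lipschitz extension to $E$.
\end{lem}
\begin{proof}
For $x\in X$, let $k_x(y)=(c/2-\|y-x\|)_+$. At each point, at most $N$ of these functions are nonzero. On $O=\{y\ \mid\ \dist(y,X)<c/3\}$, their sum $k$ is at least $c/6$. Hence the functions $\pi_x=k_x/k$ satisfy
\begin{align*}
\sum_{x\in X}|\pi_x(y)-\pi_x(y')|\leq\frac{2}{k(y)}\sum_{x\in X}|k_x(y)-k_x(y')|\leq\frac{24N}{c}\|y-y'\|,\quad\forall y,y'\in O.
\end{align*}
Let $\bar b=\sum_x\pi_x\,b(x)$ on $O$, and fix $x_0\in X$. On $B(x_0,c/3)$, we have
\begin{align*}
\bar b-b(x_0)=\sum_{\|x-x_0\|<c}\pi_x\,(b(x)-b(x_0)).
\end{align*}
So $\bar b$ is $(24/c)$-Lipschitz on this ball, and $\|\bar b(x_0)-b(x_0)\|\leq\eta$.

Let $\chi=(1-4\dist(\cdot,X)/c)_+$, whose support is contained in $O$. Since $\|\bar b\|_\infty\leq2$, the map $\chi\bar b$, extended by zero, is locally $(32/c)$-Lipschitz on $E$, and therefore globally so. The desired extension is
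\begin{align*}
y\quad\longmapsto\quad\chi(y)\bar b(y)+\sum_{x\in X}\left(1-\frac{2\|y-x\|}{\eta}\right)_+(b(x)-\bar b(x)).
\end{align*}
Indeed, each term of the last sum is $2$-Lipschitz, and at most one of them is nonzero at each point, so the sum is $4$-Lipschitz.
\end{proof}

\begin{prop}\label{Prop_emb}
Let $G$ be a countable group that embeds coarsely into a Hilbert space, and let $p\in[1,\infty)$. There is an injective map $\varphi:G\to\ell^p$ such that preimages of bounded sets are finite and, for each $s\in G$, the map $\varphi(t)\mapsto\varphi(st)$ extends to an $L$-Lipschitz map $\ell^p\to\ell^p$. Here $L$ depends only on $p$.
\end{prop}
\begin{proof}
Let $c=c(p)$, $E_0=\ell^p(G)$, and $E_k=\ell^p\oplus_p\ell^p(G)$ for $k\geq 1$. We will construct maps $\varphi_k:G\to E_k$ with $\|\varphi_k\|_\infty\leq 2$, numbers $\eta_k\in(0,c]$, and radii $R_k$ increasing to infinity, such that
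\begin{itemize}
\item[(i)] $\|\varphi_k(t)-\varphi_k(t')\|\geq\eta_k$ if $t\neq t'$;
\item[(ii)] $\|\varphi_k(t)-\varphi_k(t')\|\geq c$ if $d(t,t')>R_k$;
\item[(iii)] $\|\varphi_{k+1}(t)-\varphi_{k+1}(t')\|\leq 2^{-k}\eta_k/N_k$ if $d(t,t')\leq R_k$.
\end{itemize}
Here $N_k$ is the cardinality of a closed ball of radius $R_k$ in $G$. Start with $\varphi_0(t)=\delta_t$, $\eta_0=c$ and $R_0=0$. Given the data at step $k$, put $\varepsilon=2^{-k}\eta_k/N_k$. Let $\psi$ and $R_{k+1}$ be given by Lemma \ref{Lem_DG}, applied to $R_k$ and $\varepsilon/2$. Then $\eta_{k+1}=\varepsilon/4$ and $\varphi_{k+1}(t)=(\psi(t),\eta_{k+1}\delta_t)$ have the required properties.

Let $E$ be the $\ell^p$ sum of the spaces $E_k$, which is isometric to $\ell^p$, and define
\begin{align*}
\varphi(t)=\left(\varphi_k(t)-\varphi_k(e)\right)_{k\geq0},
\end{align*}
where $e$ is the identity element of $G$. This belongs to $E$ by (iii), and $\varphi$ is injective by (i). By (ii), $\|\varphi(t)\|\geq c\,k^{1/p}$ if $d(t,e)>R_k$, so preimages of bounded sets are finite.

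Fix $s\in G$. By (i)--(iii) and the left invariance of $d$, the map $\varphi_k(t)\mapsto\varphi_{k+1}(st)$ satisfies the hypotheses of Lemma \ref{Lem_slow}, with $\eta=\eta_k$ and $N=N_k$. Let $f_k:E_k\to E_{k+1}$ be a $(36/c)$-Lipschitz extension, and put $g_k(a)=f_k(\varphi_k(e)+a)-\varphi_{k+1}(s)$. Since $g_k(0)=0$, the formula
\begin{align*}
F_s(a_0,a_1,a_2,\ldots)=\varphi(s)+\left(sa_0,\,g_0(a_0),\,g_1(a_1),\ldots\right)
\end{align*}
defines a $(1+36/c)$-Lipschitz map $E\to E$. The coordinate of index $0$ of $F_s(\varphi(t))$ is $\delta_{st}-\delta_e$, and that of index $k+1$ is $\varphi_{k+1}(st)-\varphi_{k+1}(e)$. Hence $F_s(\varphi(t))=\varphi(st)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
Assume (a), and let $\varphi$ be given by Proposition \ref{Prop_emb}. The action $s\cdot\varphi(t)=\varphi(st)$ on $X=\varphi(G)$ is proper and satisfies the hypothesis of Theorem \ref{Thm_ext}. Its extension to $\ell^p\times\ell^p(\N;\ell^p)$ is proper because it has $X$ as an orbit. This space is isomorphic to $\ell^p$, and all the constants depend only on $p$. This proves (d), which implies (b) and (c).

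Conversely, under (b) or (c), an orbit map is a coarse embedding of $G$ into $\ell^2$ or $\ell^1$. Since $\ell^1$, with the square root of its distance, embeds isometrically into a Hilbert space (see \cite[Chapter 8]{BenLin}), we get (a) in both cases.
\end{proof}

\section{{\bf Unbounded orbits and their growth}}\label{S_orbits}

\begin{proof}[Proof of Theorem \ref{Thm_unb}]
If $\sigma$ is a uniformly Lipschitz action of $G$ on $\ell^2$, then
\begin{align*}
d(x,y)=\sup_{s\in G}\|\sigma(s)x-\sigma(s)y\|
\end{align*}
is an invariant metric, which is bi-Lipschitz equivalent to the usual one. This proves one implication.

For the converse, let $(Y,d)$ be an unbounded orbit of an isometric action on a space that embeds coarsely into a Hilbert space. Put $\varphi_0(y)=\delta_y\in\ell^2(Y)$ and $R_0=0$. By Lemma \ref{Lem_DG}, there are maps $\varphi_k$ ($k\geq1$) from $Y$ to the unit sphere of $\ell^2$, and radii $R_k$ increasing to infinity, such that, for all $k\geq0$,
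\begin{align*}
d(x,y)>R_k\ &\Rightarrow\ \|\varphi_k(x)-\varphi_k(y)\|\geq1,\\
d(x,y)\leq R_k\ &\Rightarrow\ \|\varphi_{k+1}(x)-\varphi_{k+1}(y)\|\leq2^{-k}.
\end{align*}
Fix $o\in Y$, and let $\varphi(y)=(\varphi_k(y)-\varphi_k(o))_{k\geq0}$, with values in the Hilbertian sum, which we identify with $\ell^2$. If $R_{n-1}<d(x,y)\leq R_n$, then
\begin{align*}
n\leq\|\varphi(x)-\varphi(y)\|^2\leq4(n+1)+1\leq9n.
\end{align*}
Hence $\varphi$ is injective, $\varphi(Y)$ is unbounded, and the transitive action of $G$ on $\varphi(Y)$ is $3$-Lipschitz. We conclude by Corollary \ref{Cor_Kirsz}.

Finally, acylindrically hyperbolic groups act isometrically on quasi-trees with unbounded orbits \cite[Theorem 1.7]{Bal}. Quasi-trees embed coarsely into Hilbert spaces, because trees do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Nag}]
Let $d$ be a word metric, let $\theta\in(0,1]$, and suppose that $\varphi:(G,d^\theta)\to\ell^p$ is a bi-Lipschitz embedding with $\varphi(e)=0$. Then $X=\varphi(G)$ is closed, it has finite Nagata dimension, and the action of $G$ on $X$ is uniformly Lipschitz. By Theorems \ref{Thm_LS} and \ref{Thm_ext}, there is a uniformly Lipschitz action $\sigma$ on $\ell^p$ such that $\|\sigma(s)0\|$ is comparable to $|s|^\theta$. It remains to find $\varphi$.

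For (b), if $f:G\to\ell^p$ is a quasi-isometric embedding, then $t\mapsto(f(t)-f(e),\delta_t-\delta_e)$ is a bi-Lipschitz embedding into $\ell^p\oplus_p\ell^p(G)$, and we take $\theta=1$. The other implication in (b) is immediate.

For (a), we recall Assouad's construction; compare with \cite{LanSch}. Let $n,\gamma$ be as in the definition of Nagata dimension, and let $\mathcal{B}_r$ be a corresponding cover at scale $r$, by nonempty sets. Define $f_r:G\to\ell^p(\mathcal{B}_r)$ by
\begin{align*}
f_r(t)=\big((r/2-\dist(t,B))_+\big)_{B\in\mathcal{B}_r}.
\end{align*}
At most $n+1$ coordinates of $f_r(t)$ are nonzero, so
\begin{align*}
\|f_r(t)-f_r(t')\|\leq(2n+2)\min\{d(t,t'),r\}.
\end{align*}
If $d(t,t')\geq(\gamma+1)r$, the coordinate of a set containing $t$ shows that $\|f_r(t)-f_r(t')\|\geq r/2$. Let $r_k=2^k/(\gamma+1)$, and define
\begin{align*}
\varphi(t)=\left(r_k^{\theta-1}(f_{r_k}(t)-f_{r_k}(e))\right)_{k\geq0},
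\end{align*}
with values in the $\ell^p$ sum. Since $0<\theta<1$, summing two geometric series bounds $\|\varphi(t)-\varphi(t')\|$ from above by a multiple of $d(t,t')^\theta$. The index $k$ such that $2^k\leq d(t,t')<2^{k+1}$ gives the matching lower bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal} S. H. Balasubramanya. Acylindrical group actions on quasi-trees. \emph{Algebr. Geom. Topol.} 17 (2017).

\bibitem{BenLin} Y. Benyamini and J. Lindenstrauss. \emph{Geometric nonlinear functional analysis, Vol. 1}. Amer. Math. Soc., 2000.

\bibitem{BenSte} Y. Benyamini and Y. Sternfeld. Spheres in infinite-dimensional normed spaces are Lipschitz contractible. \emph{Proc. Amer. Math. Soc.} 88 (1983), 439--445.

\bibitem{BGH} M. Bestvina, V. Guirardel, and C. Horbez. Boundary amenability of $\operatorname{Out}(F_N)$. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022).

\bibitem{Seq} \emph{Bi-Lipschitz homeomorphisms between the unit ball and the unit sphere of classical sequence spaces}. Preprint, arXiv:2612.36990, 2026.

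\bibitem{DadGue} M. Dadarlat and E. Guentner. Constructions preserving Hilbert space uniform embeddability of discrete groups. \emph{Trans. Amer. Math. Soc.} 355 (2003).

\bibitem{DruMac} C. Dru\c{t}u and J. M. Mackay. Actions of acylindrically hyperbolic groups on $\ell^1$. arXiv:2309.12915, 2023.

\bibitem{FisMar} D. Fisher and G. Margulis. Almost isometric actions, property (T), and local rigidity. \emph{Invent. Math.} 162 (2005).

\bibitem{Gar} C. Gartland. Hyperbolic metric spaces and stochastic embeddings. arXiv:2406.10986, 2024.

\bibitem{GVZ} C. Gartland, I. Vergara, and T. Zheng. $L_1$ actions and embeddings of Property A spaces. arXiv:2606.17346, 2026.

\bibitem{GarZhe} C. Gartland and T. Zheng. Uniformly Lipschitz hyperbolic group actions on $\ell^p$. arXiv:2609.30583, 2026.

\bibitem{GHW} E. Guentner, N. Higson, and S. Weinberger. The Novikov conjecture for linear groups. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 101 (2005).

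\bibitem{GueKam} E. Guentner and J. Kaminker. Exactness and uniform embeddability of discrete groups. \emph{J. London Math. Soc.} 70 (2004).

\bibitem{Ham} S. Hamad. A bi-Lipschitz homeomorphism between the unit ball and the unit sphere of a Hilbert space. Hexagon preprint 2612.01715, 2026.

\bibitem{Kle} V. L. Klee. Some topological properties of convex sets. \emph{Trans. Amer. Math. Soc.} 78 (1955).

\bibitem{dLdlS} T. de Laat and M. de la Salle. Actions of higher rank groups on uniformly convex Banach spaces. Preprint, 2023.

\bibitem{LanSch} U. Lang and T. Schlichenmaier. Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions. \emph{Int. Math. Res. Not.} (2005). arXiv:math/0410048.

\bibitem{MMMR} S. Mahabadi, K. Makarychev, Y. Makarychev, and I. Razenshteyn. Nonlinear dimension reduction via outer bi-Lipschitz extensions. In \emph{Proceedings of STOC 2018}.

\bibitem{Nis} S. Nishikawa. $\operatorname{Sp}(n,1)$ admits a proper $1$-cocycle for a uniformly bounded representation. Preprint, 2020.

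\bibitem{Opp} I. Oppenheim. Banach property (T) for $\operatorname{SL}_n(\Z)$ and its applications. \emph{Invent. Math.} 234 (2023).

\bibitem{STY} G. Skandalis, J.-L. Tu, and G. Yu. The coarse Baum--Connes conjecture and groupoids. \emph{Topology} 41 (2002).

\bibitem{Ver} I. Vergara. Quasi-trees, Lipschitz free spaces, and actions on $\ell^1$. arXiv:2409.14186, 2024.

\bibitem{Yu} G. Yu. The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space. \emph{Invent. Math.} 139 (2000).

\end{thebibliography}

\end{document}
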